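\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\hc}{\widehat{c}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Measure Cycles, Secondary Characteristic Classes and Foliations of Bounded Geometry}
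\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonzero Gelfand--Fuks class, in every degree and codimension, is nonzero in the bounded de Rham cohomology of a smooth real foliation of bounded geometry. It also has a nonzero characteristic number on a compact measured foliated space, where it defines a nontrivial cyclic cocycle. The same holds for volume preserving and symplectic foliations and for foliated vector bundles.
\end{abstract}

\section{Introduction}

Characteristic classes of foliations of codimension $n$, and of group actions on $n$-manifolds, are parametrized by the Gelfand--Fuks cohomology $H^*(W_n,O(n))$ of the Lie algebra of formal vector fields, or by $H^*(W_n)$ when the normal bundle is framed \cite{BH}. Bott expressed these classes by group cochains \cite{Bott}, and Connes turned them into cyclic cocycles \cite{C86,C94}. Gorokhovsky \cite{Gor} obtained explicit cocycles of this kind from his formula for the character of a cycle. None of these formulas tells us which of the classes can be nonzero. This question goes back to Bott and Haefliger, and the expected answer is that all of them can.

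The known answers are partial. The explicit examples are locally homogeneous foliations and their deformations \cite{Th72,KT,Bak,Hei}; see the survey \cite{Hu09}. A general nontriviality theorem was announced by Fuchs \cite{Fu}, but to my knowledge no complete proof has appeared. The classes which are rigid under deformations are particularly hard to detect. Hurder \cite{Hu24} detects some of them for framed foliations, and notes that for unframed foliations the only ones known to be nonzero are Pontryagin classes. For symplectic foliations the question arises already for the class of Gelfand, Kalinin and Fuks \cite{GKF,KM}.

For a semisimple Lie group, a Lie algebra cycle is made into a geometric one by means of a cocompact lattice, or by smearing it with the Haar measure \cite{Th79}. Neither tool is available for diffeomorphisms.

In this paper we show that nevertheless every class is realized by smooth real foliations, with nonzero density per unit volume. In each degree $d$ we use a single closed $d$-manifold $M$. Given any Lie algebra cycle of degree $d$, we construct uniformly bounded foliations over finite coverings of $M$, defined outside sets of relative volume tending to zero. Their characteristic numbers, divided by the volume, converge to a positive multiple of the values prescribed by the cycle (Theorem \ref{main}). It follows that \emph{a Gelfand--Fuks form has a bounded primitive for all foliations of bounded geometry if and only if its Gelfand--Fuks class is zero} (Corollary \ref{bounded}). On compact foliated spaces with an invariant measure the realization is exact and transversely real analytic (Theorem \ref{measured}). These statements include all the rigid classes and the Gelfand--Kalinin--Fuks class.

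The classical form of the problem asks for injectivity of the map $H^*(W_n,O(n))\to H^*(B\Gamma_n;\R)$, that is, for exact realization on closed manifolds. This is not proved here. Remark \ref{closed} explains what our results say about it.

The material is arranged in four sections. In section \ref{cycles} we represent Lie algebra cycles by measures on a space of simplices. The role of the Haar measure is played by a compactly supported measure on analytic maps which is differentiable along all polynomial vector fields. The idea of such a substitute is due to Shavgulidze \cite{Sha}; our construction is different. In section \ref{classes} we pass from measure cycles to foliated spaces, using Gaifullin's resolution of cycles \cite{Gai}. In section \ref{geometry} we remove the measured parameter. There we adapt to pseudogroups the convex splitting of Monod and Zhou \cite{MZ}. For the volume class of $PSL_2(\mathbb{C})$, chains with relatively small boundary in dense subgroups were constructed earlier by Farre \cite{Far}. In section \ref{cyclic} we return to characters of cycles in cyclic cohomology.

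\section{Characters of measure cycles}\label{cycles}

This section introduces measure cycles and their characters, and shows that every Lie algebra homology class is such a character.

Fix one of the following classes of local diffeomorphisms of $\R^n$, and call its members \emph{admissible}:
\begin{enumerate}
\item[(a)] all local diffeomorphisms;
\item[(b)] the volume preserving ones ($n\geq 2$);
\item[(c)] the symplectic ones;
\item[(d)] the maps $(x,v)\mapsto (f(x),A(x)v)$ of $\R^q\times\R^{n-q}$, with $A(x)$ linear.
\end{enumerate}
Case (d) corresponds to holonomy equivariant vector bundles in codimension $q$. Let $\fg$ be the Lie algebra of polynomial vector fields with admissible flows. We use the bracket of the diffeomorphism group, which is opposite to the usual one. Let $K$ be either the trivial group or the identity component of the group of admissible orthogonal maps.

By $C^*(\fg,K)$ we denote the complex of relative cochains which depend on a finite jet at the origin. Its cohomology $H^*(\fg,K)$ is the Gelfand--Fuks cohomology. In case (a) this is $H^*(W_n)$ or $H^*(W_n,SO(n))$, and the latter contains $H^*(W_n,O(n))$. The chain complex $C_*(\fg,K)=(\Lambda^*(\fg/\fk))_K$ is graded by the weight under dilations, and its weight spaces are finite dimensional in each degree. Hence \emph{a cocycle which vanishes on all cycles is a coboundary}. We fix a degree $d\geq 1$.

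Write $B_r$ for the closed ball of radius $r$ in $\R^n$. A \emph{foliated disc bundle} $\cF$ over a manifold $N$ is given by:
\begin{enumerate}
\item an open covering $\{N_a\}$ and a smooth $K$-valued cocycle $k_{ab}$;
\item smooth families $\f_{a,p}$, $p\in N_a$, of admissible embeddings of $B_{1/4}$, such that locally on the overlaps $\f_{a,p}=g\,\f_{b,p}\,k_{ba}(p)$, where $g$ is admissible and independent of $p$.
\end{enumerate}
The submersions $(p,y)\mapsto\f_{a,p}(y)$ define a foliation of codimension $n$ on the disc bundle associated with $k_{ab}$. The forms $\omega_a=(D\f_{a,p})^{-1}d_p\f_{a,p}$ take values in admissible vector fields and satisfy the Maurer--Cartan equation. For $c\in C^*(\fg,K)$ the forms $c(\omega_a)$ agree on the overlaps and define a form $c(\cF)$ on $N$. This is the characteristic homomorphism of \cite{BH}, restricted to the zero section.

We need a way of interpolating between admissible maps. Let $g$ be an admissible embedding of a ball, $C^\infty$-close to $K$. Write
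\[
g(y)=a+e^Lk\,u(y),\qquad k\in K,\quad u(0)=0,\quad Du(0)=1,
\]
where the matrix $L$ is small, and is symmetric if $K\neq\{1\}$. The maps $g_t(y)=ta+e^{tL}k\,t^{-1}u(ty)$ form an admissible isotopy from $k$ to $g$. Let $Z_t=(\partial_tg_t)\circ g_t^{-1}$ be its generator. For $0\le s\le1$ put $g^{[s]}=h\circ k$, where $h$ is the time one map of the vector field $sZ_t$, and define
\[
\f *_s\psi=\f\circ(\f^{-1}\psi)^{[s]}.
\]
For $\f$ and $\psi$ close to $K$ this is defined on a slightly smaller ball. We have
\begin{equation}\label{join}
\f*_0\psi\in\f K,\qquad \f*_1\psi=\psi,\qquad (g\f k)*_s(g\psi k')=g(\f*_s\psi)k'
\end{equation}
for $k,k'\in K$. The derivative of $*_s$ at $(\id,\id)$ is $(X,Y)\mapsto(1-s)X+sY$ modulo $\fk$.

The same isotopy provides extensions. Let $G$ be the group of admissible diffeomorphisms of $\R^n$, with the compact-open $C^\infty$ topology.

\begin{lemma}\label{ext}
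Let $r<r'$. On a neighbourhood of $K$ in the space of admissible embeddings of $B_{r'}$ there is a continuous map $g\mapsto\bar g\in G$ such that $\bar g=g$ on $B_r$ and $\bar k=k$ for $k\in K$.
\end{lemma}
\begin{proof}
Cut off $Z_t$ between $B_r$ and $B_{r'}$ and integrate. In case (a) multiply $Z_t$ by a bump function, and in case (d) by a bump function of $x$. In cases (b) and (c) the contraction of $Z_t$ with the invariant form is closed, and we cut off the primitive given by the Poincar\'e lemma.
\end{proof}

Fix a $K$-bi-invariant open neighbourhood $\cO$ of $K$ in the space of admissible embeddings of $B_1$. An \emph{$l$-simplex} is a family $\s=(g_{ij})_{0\le i,j\le l}$ of elements of $\cO$ such that $g_{ii}=\id$ and
\begin{equation}\label{coc}
g_{ij}g_{jm}=g_{im}
\end{equation}
on $B_{1/2}$. The $l$-simplices form a metrizable space $\cX_l$. For $P\subset\{0,\dots,l\}$ we write $\s|P$ for the face with vertices in $P$, and $\partial_i$ for the map omitting the $i$-th vertex. For $s\in[0,1]^l$ put
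\begin{equation}\label{cube}
\f_\s(s)=\bigl(\cdots(g_{00}*_{s_1}g_{01})*_{s_2}\cdots\bigr)*_{s_l}g_{0l}.
\end{equation}
We take $\cO$ so small that, for $l\le d+1$, this is an embedding of $B_{1/4}$ into $B_{1/3}$ which depends only on the restrictions of the $g_{0j}$ to $B_{1/2}$. By \eqref{join},
\begin{equation}\label{faces}
\begin{aligned}
\f_\s(s)&\in\f_{\partial_i\s}(s_1,\dots,\widehat{s_i},\dots,s_l)\,K&&\text{if }s_i=0,\\
\f_\s(s)&=g_{0i}\,\f_{\s|\{i,\dots,l\}}(s_{i+1},\dots,s_l)&&\text{if }s_i=1.
\end{aligned}
\end{equation}
Let $\omega_\s$ be the Maurer--Cartan form of the family \eqref{cube}. For $c\in C^l(\fg,K)$ define a continuous function on $\cX_l$ by
\[
\hc(\s)=\int_{[0,1]^l}c(\omega_\s).
\]
This is a variant of the cochains of \cite{Bott}. By \eqref{faces}, the faces $s_i=1$ with $i>1$ contribute nothing to the Stokes formula. Hence $\widehat{dc}=\delta\hc$, where $\delta=\sum(-1)^i\partial_i^*$.

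A \emph{measure chain} is a finite signed Borel measure $\zeta$ on $\cX_d$ which has compact support and is alternating under permutations of the vertices. Its boundary is
\[
\partial\zeta=\sum_i(-1)^i(\partial_i)_*\zeta=(d+1)(\partial_0)_*\zeta.
\]
If $\partial\zeta=0$ we call $\zeta$ a \emph{measure cycle}. In that case the image of $\zeta$ under $\s\mapsto\s|P$ is zero for every proper subset $P$. The \emph{character} of a measure cycle is the functional $c\mapsto\int\hc\,d\zeta$ on $H^d(\fg,K)$.

\begin{thm}\label{character}
There is a compact set $S\subset\cX_d$, stable under permutation and repetition of vertices, with the following properties.
\begin{enumerate}
\item For every cycle $z\in C_d(\fg,K)$ there is a measure cycle $\zeta$ supported in $S$ such that $\int\hc\,d\zeta=c(z)$ for all cocycles $c\in C^d(\fg,K)$.
\item For $\s\in S$ the maps $g_{ij}$ extend real analytically to $B_8$. The extensions depend continuously on $\s$ and satisfy \eqref{coc} on $B_4$.
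\end{enumerate}
One can choose $S$ so that these extensions lie in any prescribed neighbourhood of $K$.
\end{thm}

The proof rests on the next lemma. Let $\cH$ be the real Banach space of bounded holomorphic maps from the complex ball of radius $10$ to $\mathbb{C}^n$ which are real at real points. Every $X\in\fg$ defines a smooth vector field $\widetilde X(\f)=X\circ\f$ on $\cH$.

\begin{lemma}\label{measure}
Every neighbourhood of $K$ in $\cH$ contains a compact set $\Sigma\supset K$ of admissible maps, carrying a probability measure $\mu$, such that:
\begin{enumerate}
\item $\Sigma$ and $\mu$ are invariant under left composition with $K$;
\item for every $X\in\fg$ there is a finite signed measure $X\mu$ on $\Sigma$ with
\[
\int\widetilde XF\,d\mu=\int F\,d(X\mu)
\]
for all functions $F$ of class $C^1$ near $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_j=10+2^{1-j}$ and $R_j'=(R_j+R_{j+1})/2$. Let $\|\cdot\|_j$ and $\|\cdot\|_j'$ be the supremum norms on the complex balls with these radii. Let $E_j\subset\fg$ be the space of fields of degree at most $4^j$, normed by $\|\cdot\|'_j$. Then $\dim E_j\le C4^{nj}$. Here and below $C$ denotes constants independent of $j$.

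Fix a large $j_0$. For $j\geq j_0$ let $Y_j$ be independent random vectors, with $Y_j$ uniformly distributed in the ball of radius $8^{-j}$ of $E_j$. For $0\le t\le1$ the flow $e^{tY_j}$ is defined on the ball of radius $R_{j+1}$ and moves points by at most $8^{-j}$. By the Cauchy estimates its derivative is within $C4^{-j}$ of the identity. Hence the maps
\[
\Phi_j=e^{Y_{j_0}}\circ\cdots\circ e^{Y_{j-1}},\qquad \Phi_{j_0}=\id,
\]
are defined on the balls of radius $R_j$ and have uniformly bounded derivatives there. They converge in $\cH$, uniformly in $(Y_i)$, to an admissible map $\Phi$, which is as close to the identity as we wish when $j_0$ is large. The set $\Sigma'$ of all such $\Phi$ is compact and contains all the $\Phi_j$. Let $\mu'$ be the distribution of $\Phi$.

We now absorb a variation $X\circ\Phi$ into variations of the $Y_j$. Put $U_{j_0}=X$. Given an admissible holomorphic field $U_j$ on the ball of radius $R_j$, let $V_j\in E_j$ be its Taylor polynomial of degree $4^j$, and put
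\[
U_{j+1}=(e^{Y_j})^*U_j-\int_0^1(e^{tY_j})^*V_j\,dt,\qquad g^*U=(Dg)^{-1}(U\circ g).
\]
Note that $U_j$ and $V_j$ depend only on the $Y_i$ with $i<j$. Let $\partial_{V_j}$ denote the derivative in the variable $Y_j$ in the direction $V_j$. The formula for the variation of a flow gives
\[
U_j\circ e^{Y_j}=\partial_{V_j}e^{Y_j}+De^{Y_j}\,U_{j+1},
\]
and so, by induction,
\begin{equation}\label{absorb}
X\circ\Phi_j=\sum_{i<j}\partial_{V_i}\Phi_j+D\Phi_j\,U_j.
\end{equation}
For large $j$ the Cauchy estimates give
\begin{align*}
\|U_j-V_j\|_j'&\le\sum_{m>4^j}(R_j'/R_j)^m\|U_j\|_j\le4^{-j}\|U_j\|_j,\\
\|(e^{tY_j})^*U-U\|_{j+1}&\le C4^{-j}\|U\|'_j .
\end{align*}
Therefore $\|U_{j+1}\|_{j+1}\le2^{-j}\|U_j\|_j$, provided $j_0$ is large. The required $j_0$ does not depend on $X$. Thus $\|U_j\|_j$ and $\|V_j\|_j'$ are at most $C\|X\|_{j_0}2^{-j(j-1)/2}$.

In a normed space, the intersection of a ball of radius $\varepsilon$ with its translate by $V$ contains a ball of radius $\varepsilon-\|V\|$. If the dimension is $D$, it follows that the mean value of $\partial_Vf$ over the ball is at most $2D\varepsilon^{-1}\|V\|\sup|f|$ in absolute value. Apply $dF$ to \eqref{absorb} and take expectations. Since $V_i$ does not depend on $Y_i$, we can use this estimate in the variable $Y_i$ for the $i$-th term. Letting $j\to\infty$ we get
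\[
\Bigl|\int\widetilde XF\,d\mu'\Bigr|\le C\|X\|_{j_0}\Bigl(\sum_i4^{ni}\,8^i\,2^{-i(i-1)/2}\Bigr)\sup_{\Sigma'}|F| .
\]
The series converges. Put $\Sigma=K\Sigma'$, and let $\mu$ be the average of the left translates of $\mu'$ by $K$. The norm $\|X\|_{j_0}$ is $K$-invariant, so the same inequality holds for $\mu$ and $\Sigma$. The Hahn--Banach and Riesz theorems provide $X\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
Take $\Sigma$ sufficiently close to $K$, and let $S$ be the image of $\Sigma^{d+1}$ under
\begin{equation}\label{quot}
(\f_0,\dots,\f_d)\longmapsto(\f_i^{-1}\f_j).
\end{equation}
Property 2 follows from compactness and the uniqueness of analytic continuation.

For property 1 we use a form of the van Est map. The algebra $\fg$ acts on functionals on smooth functions near $\Sigma$ by $(Xm)(F)=m(\widetilde XF)$. Let $\cD$ be the $(\fg,K)$-module generated by $\mu$ and by the Haar probability measure $\mu_0$ of $K\subset\Sigma$. Contraction $\iota$ with the functional $m\mapsto m(1)$ makes $\Lambda^{*+1}\cD$ a resolution of the trivial module. We compare it with the standard projective resolution $U(\fg)\otimes_{U(\fk)}\Lambda^*(\fg/\fk)$ in the category of $(\fg,K)$-modules \cite[Ch.~I]{BW}. For $m=\mu$ or $m=\mu_0$, define a module map by
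\[
\alpha_m(1\otimes X_1\wedge\dots\wedge X_l)=l!\;m\wedge X_1m\wedge\dots\wedge X_lm .
\]
This is a chain map. Indeed, when $\alpha_m$ is applied to the boundary of $1\otimes X_1\wedge\dots\wedge X_l$, the terms containing $X_iX_jm$ cancel against those containing $[X_i,X_j]m$. There remain $l$ equal terms, whose sum is $l!\,X_1m\wedge\dots\wedge X_lm$. Both $\alpha_\mu$ and $\alpha_{\mu_0}$ lift the identity of $\R$, so they are homotopic as maps of complexes of $(\fg,K)$-modules.

We pair $m_0\wedge\dots\wedge m_l$ with smooth functions of $(\f_0,\dots,\f_l)$ by averaging $m_0\otimes\dots\otimes m_l$ over all permutations, with signs. Then $\iota$ is adjoint to $\delta$. For functions which depend only on the $\f_i^{-1}\f_j$, the pairing factors through the coinvariants. The function $\hc$ is of this kind. It is smooth, because the operations which define it are smooth on holomorphic maps, admissible or not, when the radius is allowed to decrease; for this purpose we extend $c$ in any way to all jets of vector fields. The pairing involves only the values of a function on admissible maps, where $\delta\hc=0$ for a cocycle $c$. Hence for a cycle $z$
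\begin{equation}\label{same}
\langle\alpha_\mu(z),\hc\rangle=\langle\alpha_{\mu_0}(z),\hc\rangle .
\end{equation}

The function $\hc$ is invariant under right multiplication of each $\f_i$ by $K$. In the right hand side of \eqref{same} we may therefore replace $\mu_0$ by the Dirac measure at the identity. For $\f_i=e^{t_iX_i}$ the family \eqref{cube} is, to the first order in $t$ and modulo $\fk$, the iterated affine join of the points $t_iX_i-t_0X_0$. Thus
\[
\hc=\frac1{d!}\,c(t_1X_1-t_0X_0,\dots,t_dX_d-t_0X_0)+O(|t|^{d+1}).
\]
The leading term is alternating in the $d+1$ vertices, so \eqref{same} equals $c(z)$.

Choose a representative of $z$ in $\Lambda^d\fg$. By Lemma \ref{measure}, $\alpha_\mu(z)$ is an alternating measure on $\Sigma^{d+1}$. Let $\zeta$ be its image under \eqref{quot}. If $F$ is a function on $\cX_{d-1}$ which is a polynomial in finitely many values $g_{ij}(y)$, then
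\[
\int F\,d(\partial\zeta)=\langle\alpha_\mu(\partial z),F\rangle=0.
\]
Such functions separate points, so $\partial\zeta=0$ by the Stone--Weierstrass theorem.
\end{proof}

\section{Characteristic classes of foliated spaces}\label{classes}

Here we assemble the simplices of a measure cycle into a compact foliated space with an invariant transverse measure, in the sense of \cite{MS}.

We first describe the manifold $M$; see \cite{Tom,Dav,Gai}. Let $\Pi$ be the $d$-dimensional permutahedron. It is a simple polytope. Its facets $\Pi_P$ are indexed by the nonempty proper subsets $P\subset\{0,\dots,d\}$, and several facets intersect exactly when the subsets form a chain. Let $\cW$ be the group with generators $r_P$ and relations $r_P^2=1$ and $r_Pr_Q=r_Qr_P$ for $Q\subset P$. Put
\[
\tM=(\cW\times\Pi)/\!\sim,\qquad (w,p)\sim(r_Pw,p)\ \text{ for }p\in\Pi_P .
\]
The group $\cW$ acts on $\tM$ on the right. Let $\pi$ be the kernel of the homomorphism $\cW\to(\mathbb{Z}/2)^d$ which sends $r_P$ to the generator number $|P|$. It acts freely, and $M=\tM/\pi$ is a closed smooth manifold made of $2^d$ copies of $\Pi$.

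We call these copies, and their lifts to coverings, \emph{tiles}. A tile $T$ has a sign $\epsilon(T)$, given by the parity of the length of $w$. The manifold $M$ is oriented by giving $T$ the orientation of $\Pi$ multiplied by $\epsilon(T)$.

\begin{thm}\label{measured}
For every cycle $z\in C_d(\fg,K)$ there are a compact metrizable $\pi$-space $\Omega$ with an invariant probability measure $\nu$, a foliated disc bundle $\cF$ along the leaves of $\bX=(\Omega\times\tM)/\pi$, and a number $\kappa>0$ such that
\[
\int_{\bX}c(\cF)\,d\nu=\kappa\,c(z)
\]
for all cocycles $c\in C^d(\fg,K)$. The bundle $\cF$ depends continuously on the point of $\Omega$ in the $C^\infty$ topology, and its holonomy is real analytic.
\end{thm}

We need two lemmas. The first one is Gaifullin's construction \cite{Gai}, which we reproduce in the form required here.

\begin{lemma}\label{gai}
Let $A=A^+\sqcup A^-$ be a finite nonempty set with equivalence relations $\sim_P$, such that $a\sim_Pa'$ implies $a\sim_Qa'$ for $Q\subset P$. Suppose that every equivalence class has equally many elements in $A^+$ and in $A^-$. Then there are a finite $\cW$-set $V$ and a surjection $\ell:V\to A$, with fibres of equal size, such that $\ell(r_Pv)$ and $\ell(v)$ are always $\sim_P$-equivalent and of opposite signs.
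\end{lemma}
\begin{proof}
Let $I_P$ be the set of involutions of $A$ which exchange $A^+$ with $A^-$ and preserve each class of $\sim_P$. It is nonempty. For $Q\subset P$, conjugation by an element of $I_P$ preserves $I_Q$. Put $V=A\times\prod_QI_Q$, let $\ell$ be the projection, and define
\[
r_P(a,(\lambda_Q))=(\lambda_Pa,(\lambda_Q')),\qquad
\lambda_Q'=\begin{cases}\lambda_P\lambda_Q\lambda_P&\text{if }Q\subset P,\\ \lambda_Q&\text{otherwise.}\end{cases}
\]
Then $r_P^2=1$. Let $Q\subset P$. Both $r_Pr_Q$ and $r_Qr_P$ send $a$ to $\lambda_P\lambda_Qa$. Both conjugate $\lambda_{Q'}$ by $\lambda_P\lambda_Q$ if $Q'\subset Q$, conjugate it by $\lambda_P$ if $Q'$ lies in $P$ but not in $Q$, and fix it otherwise.
\end{proof}

We write $V^+=\ell^{-1}(A^+)$. This set is invariant under $\pi$.

Let $M'$ be a covering of $M$. A \emph{labelling} assigns simplices $x(T)\in\cX_d$ to some of the tiles of $M'$, so that $x(T)|P=x(T')|P$ whenever two labelled tiles are adjacent along a facet of type $P$. Let $N\subset M'$ be the complement of the closed unlabelled tiles.

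Triangulate $M'$ by barycentric subdivision. The vertices of the triangulation are the faces of the tiles, and we order the vertices of each simplex by dimension. Give the face $\Pi_{P_1}\cap\dots\cap\Pi_{P_m}$, where $P_1\subset\dots\subset P_m$, the colour $\max P_1$, and give the whole tile the colour $d$. The colours $i_0,\dots,i_l$ of the vertices of a simplex $\tau\subset T$ are then nondecreasing. If the interior of $\tau$ lies in $N$ and $x(T)=(g_{ij})$, put
\[
x(\tau)=(g_{i_ai_b})_{0\le a,b\le l}\in\cX_l .
\]
This does not depend on $T$. Indeed, the tiles containing $\tau$ are connected through facets containing $\tau$, and the type of such a facet contains all the colours $i_a$.

Exactly one $d$-simplex of a tile has distinct colours. To see this, note that the smallest sets $P_1$ of its vertices are nested and have maxima $0,1,\dots$, so they are $\{0\},\{0,1\},\dots$, and this determines the simplex. Orient $\Pi$ so that this simplex is positive. For any continuous function $F$ on $\cX_d$ we then have
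\begin{equation}\label{tile}
\sum_{\Delta\subset T}\pm F(x(\Delta))=\epsilon(T)\Bigl(F(x(T))+\sum_PF_P(x(T)|P)\Bigr).
\end{equation}
Here $\Delta$ runs over the $d$-simplices, with signs given by the orientation of $M'$. The $F_P$ are continuous functions, independent of $T$, which collect the terms with repeated colours.

\begin{lemma}\label{bundle}
A labelling determines a foliated disc bundle $\cF$ over $N$ with holonomy maps $g_{ij}$, such that $\int_\Delta c(\cF)=\hc(x(\Delta))$ for every ordered $d$-simplex $\Delta$ of a labelled tile. In charts lifted from a fixed finite covering of $M$, the bundle $\cF$ depends continuously, in the $C^\infty$ topology, on the labels of the adjacent tiles.
\end{lemma}
\begin{proof}
For the vertices $v$ of $M$ choose smooth functions $\chi_v:M\to[0,1]$, supported in the open stars, such that at each point at least one of them equals $1$. Lift them to $M'$. For a simplex $\tau=(v_0,\dots,v_l)$ with interior in $N$, let $N_\tau$ be its open star with the supports of the $\chi_v$, $v\notin\tau$, removed. These open sets cover $N$. For $p\in N_\tau$ put
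\[
\f_{\tau,p}=\f_{x(\tau)}(\chi_{v_1}(p),\dots,\chi_{v_l}(p)).
\]
Let $\tau\subset\tau'$ and $p\in N_\tau\cap N_{\tau'}$. Then $\chi_v(p)=0$ for $v\notin\tau$, and $\chi_v(p)=1$ for some $v\in\tau$. By \eqref{faces} and \eqref{coc},
\[
\f_{\tau',p}=g\,\f_{\tau,p}\,k(p),\qquad k(p)\in K,
\]
where $g$ is the map attached to the first vertices of $\tau'$ and $\tau$. The function $k$ is determined by this equation, so it is smooth, and the cocycle condition for these functions follows from \eqref{coc}. Any two charts at a point can be compared through the chart of the simplex which contains the point in its interior. This defines $\cF$.

On $\Delta$ the form $c(\cF)$ is the pullback of $c(\omega_{x(\Delta)})$ by the map $\chi=(\chi_{v_1},\dots,\chi_{v_d})$, which sends $\partial\Delta$ to the boundary of the cube. The iterated affine join $[0,1]^d\to\Delta$ has degree one, and its composition with $\chi$ preserves every face of $\Delta$. Hence $\chi$ has degree one, which gives the integral.
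\end{proof}

\begin{proof}[Proof of Theorem \ref{measured}]
Take $\zeta$ from Theorem \ref{character}. If $\zeta=0$, the product foliation will do. Otherwise its positive and negative parts $\zeta^\pm$ have the same mass $m>0$, and the same image under each map $\s\mapsto\s|P$.

Fix $\eta>0$. Partition the compact set of all maps $g_{ij}$ occurring in $S$ into finitely many Borel sets of diameter less than $\eta$. The \emph{type} of a simplex is the list of the sets which contain its maps $g_{ij}$. The masses which $\zeta^\pm$ give to the types satisfy a finite system of homogeneous linear equations with integer coefficients, saying that each type of $P$-face has the same mass for both signs. Approximate this solution by a nonnegative rational one with the same support, clear the denominators, and choose a simplex of each type. We obtain finite sets $A^\pm$ with maps to $S$. They satisfy the hypothesis of Lemma \ref{gai}, where $\sim_P$ means that the $P$-faces have the same type. The images of their normalized counting measures tend weakly to $\zeta^\pm/m$ as $\eta$ and the error of approximation tend to zero.

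For $v\in V^+$ let $x_v\in S^{\cW}$ send $w$ to the simplex of $\ell(wv)$. The distribution $\nu_\eta$ of $x_v$, for uniformly distributed $v$, is invariant under right translations by $\pi$. Let $\nu$ be a weak limit point of the measures $\nu_\eta$. It is supported on the compact set
\[
\Omega=\{x\in S^{\cW}: x(r_Pw)|P=x(w)|P\ \text{ for all }w,P\},
\]
which is the space of labellings of all the tiles of $\tM$ by elements of $S$. Under $\nu$, the label $x(w)$ has distribution $\zeta^+/m$ for even $w$ and $\zeta^-/m$ for odd $w$.

Lemma \ref{bundle} gives a foliated disc bundle over $\{x\}\times\tM$ which is continuous and equivariant in $x$. Sum \eqref{tile} over the $2^d$ tiles of $M$ and integrate with respect to $\nu$. The terms $F_P$ cancel, since $\zeta$ is a cycle. We get
\begin{equation}\label{total}
\sum_{\Delta\subset M}\pm\int_\Omega F(x(\Delta))\,d\nu(x)=\kappa\int F\,d\zeta,\qquad\kappa=\frac{2^{d-1}}m,
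\end{equation}
where each $\Delta$ is lifted to $\tM$ in any way. It remains to take $F=\hc$.
\end{proof}

\section{Foliations of bounded geometry}\label{geometry}

In this section we replace the measured family of Theorem \ref{measured} by individual smooth foliations. A collection of foliated disc bundles over Riemannian manifolds is \emph{uniformly bounded} if, in charts of a fixed size, each derivative of the families $\f_{a,p}$, of their inverses, and of the functions $k_{ab}$ is uniformly bounded. Coverings of $M$ carry the lift of a fixed metric and need not be connected.

\begin{thm}\label{main}
For every cycle $z\in C_d(\fg,K)$ there are
\begin{enumerate}
\item finite coverings $M_j\to M$, of degrees $n_j$;
\item open sets $N_j\subset M_j$, obtained by removing $o(n_j)$ tiles;
\item uniformly bounded smooth foliated disc bundles $\cF_j$ over $N_j$;
\end{enumerate}
and a number $\kappa>0$, such that for all cocycles $c\in C^d(\fg,K)$
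\[
\lim_{j\to\infty}\frac1{n_j}\int_{N_j}c(\cF_j)=\kappa\,c(z).
\]
\end{thm}

The finite sets used in section \ref{classes} do not suffice for this. Their simplices match only approximately, along every facet, and so they do not define a foliation. We need simplices which match exactly along most facets. They are provided by the following proposition, in which $\|\cdot\|$ is the total variation.

\begin{prop}\label{finite}
Let $\zeta$ be a measure cycle supported in $S$. There are finitely supported measure chains $\zeta_j$, with supports in the $1/j$-neighbourhood of $S$, such that
\[
\zeta_j\to\zeta\ \text{ weakly},\qquad\sup_j\|\zeta_j\|<\infty,\qquad\|\partial\zeta_j\|\to0 .
\]
\end{prop}

We use the averaging method of Monod and Zhou \cite{MZ}. The means on a group $\cN$, that is, the states of $\ell^\infty(\cN)$, form a compact convex set $\mathcal{M}$. It is a semigroup under
\[
(a*b)(F)=\int\Bigl(\int F(uu')\,db(u')\Bigr)da(u),
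\]
and the map $a\mapsto a*b$ is affine and continuous. The next lemma is known \cite{BJM,Mar,MZ}; we include its short proof.

\begin{lemma}\label{band}
There is $a\in\mathcal{M}$ such that $a*s*a=a$ for all $s\in\mathcal{M}$. If $a$ and $b$ both have this property, then $a*s*b=a*b$ for all $s\in\mathcal{M}$.
\end{lemma}
\begin{proof}
Let $L$ be a minimal closed left ideal and let $a\in L$. Then $L=\mathcal{M}*a$ is convex. For $b\in L$ the set $\{x\in L:x*b=x\}$ is nonempty by the Markov--Kakutani theorem. It is a closed left ideal, so it equals $L$. Taking $x=a$ and $b=s*a$ proves the first assertion. For the second,
\[
a*s*b=a*s*(b*a*b)=(a*(s*b)*a)*b=a*b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
We may suppose that $\zeta\neq0$. Let $\bX\to M$ be the foliated space constructed from $\zeta$ in section \ref{classes}, and let $\Omega_v$ be its fibre over a vertex $v$. The fibres over the vertices of one simplex are canonically identified, preserving $\nu$, and we omit these identifications from the notation. Each $l$-simplex $\tau$ of $M$ gives a continuous map $x(\tau)$ from the fibre to $\cX_l$.

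For an edge $(v,v')$, apply Lemma \ref{ext} to the analytic extension of its holonomy to $B_8$. We obtain a continuous map $\gamma_{vv'}:\Omega_v\to G$ which agrees with the holonomy on $B_6$. For each triangle,
\begin{equation}\label{gamma}
\gamma_{vv'}\gamma_{v'v''}=\gamma_{vv''}\quad\text{on }B_4 .
\end{equation}

By a \emph{sequence} we now mean a sequence, indexed by $m\in\mathbb{N}$, of Borel maps from the fibre to $G$, each with finitely many values. Sequences form a group. Choose sequences $f_{vv'}$ which converge uniformly to $\gamma_{vv'}$. Let $\cN_v$ be the group of sequences on $\Omega_v$ which converge uniformly to the identity. Conjugation by $f_{vv'}$ is an isomorphism $\cN_{v'}\to\cN_v$. Choose a mean $a_v$ on each $\cN_v$ as in Lemma \ref{band}.

Let $\tau=(v_0,\dots,v_l)$. For $u_i\in\cN_{v_{i-1}}$ and $u_i'\in\cN_{v_i}$ put
\[
y_i=u_i\,f_{v_{i-1}v_i}\,u_i',\qquad \psi_j=y_1\cdots y_j,\qquad \psi_0=\id .
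\]
Let $[y_1|\dots|y_l]$ be the family of restrictions to $B_1$ of the maps $\psi_i^{-1}\psi_j$. Its terms converge uniformly to $x(\tau)$, and for large $m$ they take values in $\cX_l$. We have chosen $S$ with the extended holonomies close to $K$. Hence, for large $m$, these terms depend only on the restrictions of the $y_i$ to $B_2$.

Fix a free ultrafilter on $\mathbb{N}$. For an \emph{arbitrary} bounded function $F$ on $\cX_l$ define
\begin{multline}\label{natural}
F^\natural(\tau)=\int\!\!\cdots\!\!\int\Bigl(\lim_m\int F\bigl([y_1|\dots|y_l]_m\bigr)\,d\nu\Bigr)\\
da_{v_l}(u_l')\,da_{v_{l-1}}(u_l)\cdots da_{v_1}(u_1')\,da_{v_0}(u_1),
\end{multline}
where the limit is taken along the ultrafilter. The integral with respect to $\nu$ is a finite sum, so no measurability of $F$ is needed.

We claim that $(\partial_i^*F)^\natural(\tau)=F^\natural(\partial_i\tau)$ for bounded $F$ on $\cX_{l-1}$. For $i=0$ and $i=l$ the face map omits $y_1$ or $y_l$, and the claim is clear. For $0<i<l$ it replaces the pair $y_i,y_{i+1}$ by its product. Write $f=f_{v_{i-1}v_i}$, $f'=f_{v_iv_{i+1}}$ and $f''=f_{v_{i-1}v_{i+1}}$. By \eqref{gamma}, the sequence $(f'')^{-1}ff'$ converges to the identity on $B_4$. Lemma \ref{ext} gives $e\in\cN_{v_{i+1}}$ such that $ff'=f''e$ on $B_3$ for large $m$. On $B_2$, for large $m$, we therefore have
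\[
y_iy_{i+1}=u_i\cdot\bigl(fu_i'u_{i+1}f^{-1}\bigr)\cdot\bigl(f''e(f'')^{-1}\bigr)\cdot\bigl(f''u_{i+1}'(f'')^{-1}\bigr)\cdot f'' .
\]
The factors before the last one belong to $\cN_{v_{i-1}}$, and the four variables occur in the order in which they are averaged in \eqref{natural}. Averaging over them thus amounts to averaging the product of these factors with a mean of the form $a*s*b$. Here $a=a_{v_{i-1}}$, and $b$ is the image of $a_{v_{i+1}}$ under conjugation by $f''$. By Lemma \ref{band} this mean equals $a*b$, which is the mean that occurs in $F^\natural(\partial_i\tau)$. This proves the claim.

Define a functional on $\ell^\infty(\cX_d)$ by
\[
\xi(F)=\kappa^{-1}\sum_{\Delta\subset M}\pm F^\natural(\Delta),
\]
with $\kappa$ from \eqref{total}. It has three properties.
\begin{enumerate}
\item $\xi(\delta F)=0$ for all bounded $F$, by the claim, since $M$ is closed.
\item $|\xi(F)|\le C\sup_O|F|$ for every neighbourhood $O$ of $S$, with $C$ independent of $O$.
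\item $\xi(F)=\int F\,d\zeta$ for bounded continuous $F$, by \eqref{total}.
\end{enumerate}
Choose bounded continuous functions $F_1,F_2,\dots$ whose restrictions are dense in $C(S)$, and let $O$ be the $1/j$-neighbourhood of $S$ for a permutation invariant metric. By Goldstine's theorem, $\xi$ is a weak-$*$ limit of finitely supported measures $\beta$ on $O$ with $\|\beta\|\le C$. Hence $(0,\xi(F_1),\dots,\xi(F_j))$ lies in the weak closure of the convex set of vectors
\[
\bigl(\partial\beta,\beta(F_1),\dots,\beta(F_j)\bigr)\in\ell^1(\cX_{d-1})\oplus\R^j .
\]
By Mazur's theorem it lies in the norm closure. Choose $\beta_j$ which approximates it within $1/j$. The union of $S$ and the supports of the $\beta_j$ is compact. Every weak limit point of the $\beta_j$ is supported in $S$ and agrees with $\zeta$ on all the $F_i$, so $\beta_j\to\zeta$. Let $\zeta_j$ be the alternation of $\beta_j$. Alternation fixes $\zeta$, commutes with $\partial$ and does not increase norms, so the $\zeta_j$ have the required properties.
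\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\zeta$ from Theorem \ref{character}; again we may suppose that $\zeta\ne0$. Take $\zeta_j$ from Proposition \ref{finite}. After a small perturbation its coefficients are rational.

We close up $\zeta_j$ by a formal cone. Put $\eta_j=(\partial_0)_*\zeta_j$, so that $(\partial_i)_*\zeta_j=(-1)^i\eta_j$. The image of $\eta_j$ under any further face map is zero, because the transposition of the two omitted vertices changes the sign of $\zeta_j$. Introduce formal simplices $(i,\s)$, in which the $i$-th vertex is a new point $*$ and the other vertices span $\s\in\cX_{d-1}$. The $P$-face of $(i,\s)$ is the corresponding face of $\s$, with the vertex $*$ inserted if $i\in P$. Put
\[
\zeta_j'=\zeta_j-\sum_{i=0}^d(-1)^i(i,\eta_j).
\]
The image of $\zeta_j'$ under every face map is zero, and the mass of the formal simplices in it is $\|\partial\zeta_j\|$.

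Clearing denominators in the positive and negative parts of $\zeta_j'$, we obtain sets $A^\pm$ as in Lemma \ref{gai}. This time $\sim_P$ means that the $P$-faces are equal. Put $M_j=(V^+\times\tM)/\pi$. Label the tile $(v,w)$ by the simplex of $\ell(wv)$ if this simplex lies in $\cX_d$, and leave it unlabelled if the simplex is formal. Lemma \ref{bundle} gives $N_j$ and $\cF_j$. All the labels, for all $j$, lie in one compact subset of $\cX_d$, so the $\cF_j$ are uniformly bounded.

Let $m_j=\|\zeta_j'\|/2$. These numbers are bounded, and they are bounded away from zero for large $j$ because $\zeta_j\to\zeta\neq0$. Passing to a subsequence we may suppose that $m_j\to m>0$. Over a given tile of $M$ the elements $\ell(wv)$ are uniformly distributed in $A^+$ or in $A^-$, according to the sign of the tile. The proportion of unlabelled tiles is therefore $\|\partial\zeta_j\|/2m_j$, which tends to zero. By Lemma \ref{bundle} and \eqref{tile},
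\[
\frac1{n_j}\int_{N_j}c(\cF_j)=\frac{2^{d-1}}{m_j}\int\Bigl(\hc(\s)+\sum_P\hc_P(\s|P)\Bigr)d\zeta_j(\s).
\]
Since $\zeta_j\to\zeta$ and $\zeta$ is a cycle, the right hand side tends to $2^{d-1}m^{-1}c(z)$.
\end{proof}

The bounded de Rham cohomology of a Riemannian manifold is the quotient of the space of bounded closed forms by the differentials of bounded forms.

\begin{cor}\label{bounded}
For every $d\geq1$ there are a complete $d$-manifold $D$ of bounded geometry, with countably many components, and a uniformly bounded smooth foliated disc bundle $\cF$ over $D$, such that the characteristic homomorphism from $H^d(\fg,K)$ to the bounded de Rham cohomology of $D$ is injective. The same is then true for the total space of the bundle.
\end{cor}
\begin{proof}
First fix a cycle $z$, and apply Theorem \ref{main}. Choose a smooth partition of unity on $M$ subordinate to the open stars of the vertices, and lift it to $M_j$. Let $h_j$ be the sum of the functions belonging to the vertices in $N_j$. It is supported in $N_j$. It equals $1$ on the union $Q_j$ of the tiles which meet no unlabelled tile, and $Q_j$ contains all but $o(n_j)$ of the tiles. Locally there are only finitely many possibilities for $h_j$, so these functions have a common regular value $a\in(0,1)$. For the same reason the closed manifolds
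\[
D_j=\{(p,t)\in M_j\times\R:\ t^2=h_j(p)-a\}
\]
have uniformly bounded geometry. Pull $\cF_j$ back to $D_j$. The manifold $D_j$ contains an isometric copy of $Q_j$, at $t=\sqrt{1-a}$. If the forms $c(\cF_j)$ have uniformly bounded primitives on the $D_j$, the Stokes formula gives $\int_{Q_j}c(\cF_j)=o(n_j)$. Hence $c(z)=0$.

Now let $z_1,z_2,\dots$ be cycles representing a basis of the homology in degree $d$. Let $D$ be the disjoint union of the corresponding manifolds $D_j$, where for $z_i$ we keep only the indices $j\geq i$. Only finitely many labels then lie outside any given neighbourhood of $S$, so the bundle is uniformly bounded. If $c(\cF)$ has a bounded primitive on $D$, then $c$ vanishes on all cycles and is a coboundary. A bounded primitive on the total space restricts to one on the zero section.
\end{proof}

\begin{rem}[Closed manifolds]\label{closed}
The classical problem would be solved if one could take $\Omega$ finite in Theorem \ref{measured}, or $N_j=M_j$ in Theorem \ref{main}. Our argument gives neither. It does restrict the way in which a nonzero class $c$ could vanish on the discrete pseudogroup. Suppose that $\hc=\delta b$, where $b$ is any function on $\cX_{d-1}$, not assumed measurable. If $b$ were locally bounded, Proposition \ref{finite} would give
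\[
c(z)=\lim_j\int b\,d(\partial\zeta_j)=0
\]
for all cycles $z$. So $b$ must be unbounded on a compact set of simplices.
\end{rem}

\section{Cyclic cocycles}\label{cyclic}

We now apply Theorem \ref{measured} to the cycles which Connes associated with Gelfand--Fuks classes by passing to jet bundles \cite{C86}. The only change in his construction is an additional integration over $\Omega$.

Fix a cycle $z$, with $\bX$ and $\cF$ as in Theorem \ref{measured}, and a cocycle $c\in C^d(\fg,K)$. Consider the jets at the origin, of a fixed large order, of admissible maps to $\R^n$. Let $J$ be the component of the identity in this space, divided by the right action of $K$. It is an orientable manifold. The Maurer--Cartan form turns $c$ into a closed $d$-form $c_J$ on $J$, invariant under left composition with admissible maps.

Put $Y=\bigsqcup_v\Omega_v\times J$, where $v$ runs over the vertices of $M$, and call the sets $\{x\}\times J$ plaques. The holonomy along an edge $(v,v')$ defines a partial homeomorphism $h_{vv'}$ of $Y$, real analytic on the plaques. It preserves $\nu$, the form $c_J$ and the orientation. Let $\cG$ be the groupoid of germs, along the plaques, of the compositions $h$ of these maps and their inverses. By analyticity, the germs between two given plaques form a Hausdorff manifold, in which the units are open and closed.

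Let $\alpha$ be a form along the plaques, continuous on $Y$ with all its derivatives, and compactly supported in the range of $h$. It defines a form $\alpha U_h$ on $\cG$, supported on the germs of $h$. These forms span a differential graded algebra, with
\[
(\alpha U_h)(\beta U_{h'})=(\alpha\wedge h_*\beta)U_{hh'},\qquad d(\alpha U_h)=(d\alpha)U_h .
\]
Let $\cA$ be its part of degree zero. Restricting a form to the units, multiplying by $c_J$ and integrating over the plaques and over $\nu$, we get a closed graded trace of degree $\dim J-d$. We have thus defined a cycle over $\cA$ in the sense of \cite{C85}; see also \cite[\S2]{Gor}. Let $\tau_c$ be its character.

A cochain on $\cA$ is called continuous if its value on $(f_0U_{h_0},\dots,f_lU_{h_l})$ is continuous in the $f_i$, for fixed $h_i$ and fixed compact supports, with respect to uniform convergence of all derivatives along the plaques.

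\begin{thm}\label{hp}
If $c(z)\neq0$, then $\tau_c$ is nonzero in the continuous periodic cyclic cohomology of $\cA$. Moreover, its product with the fundamental class of $M$ pairs nontrivially with the $K$-theory of the algebra $\cA_M$ of smooth families $\sum f_h(p)U_h$, $p\in M$, where the sums are finite.
\end{thm}

\begin{proof}
The product in question is the character $\tau$ of the cycle of forms on $M\times\cG$, whose trace includes an integration over $M$. The cup product is given by universal finite formulas, so the product of a continuous cochain with the fundamental cycle of $M$ extends from $C^\infty(M)\otimes\cA$ to $\cA_M$. The first assertion therefore follows from the second.

Let $E\to\bX$ be the bundle of jets in $J$ with target in the open discs of $\cF$. Over the open star $M_v$ of a vertex, the charts of Lemma \ref{bundle}, composed with the holonomy to $v$, identify $E$ with an open subset of $M_v\times\Omega_v\times J$. The transition maps are the $h_{vv'}$. The form $c_J$ defines a closed form $c_E$ along the leaves of $E$. The jets of the charts at the origin define a section $s:\bX\to E$, and $s^*c_E=c(\cF)$.

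Choose smooth functions $\theta_v$, supported in $M_v$, with $\sum\theta_v^2=1$. For a compactly supported function $f$ on $E$, smooth along the leaves, let $f_v$ be its expression over $M_v$. By \eqref{coc}, the formula
\[
\rho(f)=\sum_{v,v'}\theta_v\theta_{v'}f_v\,U_{h_{vv'}}
\]
defines a homomorphism to $\cA_M$. Put $l=\dim J$, and expand the trace of $\rho(f^0)\,d\rho(f^1)\cdots d\rho(f^l)$. Each summation index occurs in exactly two of the factors $\theta_v$ or $d\theta_v$, and
\[
\sum_v\theta_v^2=1,\qquad\sum_v\theta_v\,d\theta_v=0,\qquad d\theta_v\wedge d\theta_v=0 .
\]
Hence, up to a nonzero normalizing constant,
\begin{equation}\label{pullback}
(\rho^*\tau)(f^0,\dots,f^l)=\int_Ef^0\,df^1\wedge\dots\wedge df^l\wedge c_E\;d\nu .
\end{equation}

A tubular neighbourhood of $s$ is an oriented vector bundle of rank $l$ over $\bX$. It is pulled back from a Grassmannian of oriented planes by a map which is smooth along the leaves. The Chern character is a rational isomorphism, so the tautological bundle carries a compactly supported smooth $K$-theory class whose Chern character is a nonzero multiple of the Thom class. Pull this class back to $E$. On the tubular neighbourhood, $c_E$ differs from the pullback of $s^*c_E$ by a leafwise exact form. The pairing of our class with \eqref{pullback} is therefore a nonzero multiple of
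\[
\int_{\bX}s^*c_E\,d\nu=\int_{\bX}c(\cF)\,d\nu=\kappa\,c(z)\neq0 .\qedhere
\]
\end{proof}

Taking the disjoint union of the spaces $\Omega$ for several cycles, we conclude that any finite set of linearly independent Gelfand--Fuks classes of a given degree gives linearly independent classes in the continuous periodic cyclic cohomology of one such algebra.

\end{document}
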